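\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\cred}{credit}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Mason's inequality for the lines, planes and solids spanned by a point set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ points of $\mathbb{R}^d$ or $\mathbb{C}^d$, not all coplanar, span $f_1$ lines, $f_2$ planes and $f_3$ solids.
We prove that $f_2^2\ge\frac43\cdot\frac{n-2}{n-3}f_1f_3$ and determine the cases of equality.
This is the lines--planes--solids case of Mason's log-concavity conjecture, in its strongest form, for all real and complex point sets.

We also confirm Lund's conjecture that the threshold in his answer to Purdy's question grows at least exponentially.
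\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in a real or complex affine space, and write $f_k$ for the number of $k$-flats that it spans.
We call a $3$-flat a \emph{solid}.
This paper is about the following question.

\begin{center}
Do the ratios $f_k/f_{k-1}$ decrease with $k$?
\end{center}

Mason \cite{Mason} conjectured in 1972 that they do, in every matroid.
His strongest conjecture was that the sequence $f_k/\binom{n}{k+1}$ is log-concave.
Its first nontrivial case, which gives $f_1^2\ge\frac32f_0f_2$, became known as the points--lines--planes conjecture.
Stonesifer \cite{Stonesifer} proved this case for graphic matroids, and Seymour \cite{Seymour} proved it when no five points are collinear.
Purdy \cite{Purdy} obtained it for real point sets with a smaller constant.
It was settled only recently, by Dong, Liu and Mao \cite{DLM}.
The conjecture as a whole is false, as Larson \cite{Larson} showed, and the flat counts of a matroid need not even be unimodal \cite{DLLW}.

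For real and complex point sets, Lund \cite{Lund} proved an approximate version.
Let $g_k$ be the largest number of points of $P$ that can be covered by flats of positive dimension whose dimensions sum to at most $k$.
Lund showed that $f_k=\Theta\bigl(\prod_{i=0}^k(n-g_i)\bigr)$ when $n-g_k$ is large enough, and deduced that $f_k^2=\Omega(f_{k-1}f_{k+1})$ under the same hypothesis.
The unspecified constant leaves the question above undecided.

Our main result settles the next case after points, lines and planes.
It has the best possible constant, and needs no hypothesis on the size or the degeneracy of $P$.

\begin{theorem}\label{th:main}
Let $P$ be a set of $n$ points in $\mathbb{R}^d$ or $\mathbb{C}^d$ that is not contained in a plane.
Then
\[f_2^2\ \ge\ \frac43\cdot\frac{n-2}{n-3}\,f_1f_3.\]
Equality holds if and only if every solid spanned by $P$ contains exactly four points of $P$.
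\end{theorem}

As far as we know, even $f_2^2\ge f_1f_3$ was open for subsets of $\mathbb{R}^4$.
In that dimension, Theorem \ref{th:main} supplies the only missing case of the conjecture.

\begin{corollary}
For every finite $P\subset\mathbb{C}^4$, the sequence $f_k/\binom n{k+1}$ is log-concave.
\end{corollary}

Indeed, the inequality centered at $k=0$ is trivial, the one at $k=1$ is in \cite{DLM}, and the one at $k=2$ is Theorem \ref{th:main}.
If $P$ spans $\mathbb{C}^4$, the one at $k=3$ reads $f_3^2\ge\frac54\cdot\frac{n-3}{n-4}f_2$.
This is an equality for $n=5$.
For $n\ge6$ it follows from $f_2\le\binom{f_3}2$, which holds because each spanned plane is the intersection of two spanned solids.

To prove Theorem \ref{th:main}, we divide a unit of mass from each plane among its lines, allowing negative amounts, so that all lines receive the same total.
The sum of the squares of these totals is $f_2^2/f_1$.
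Expanding the squares gives one term for each solid, which we call its \emph{energy}.
Most of the paper is spent showing that every solid has energy at least $4/3$.
For this we use a quadratic inequality from \cite{DLM}, followed by a discharging argument based on Langer's inequality \cite{Langer}.

The reduction and the general bound on the energy hold in every matroid.
The rest of the proof uses characteristic zero, and we do not prove the inequality for arbitrary matroids.

Our second result concerns Purdy's question of when $f_k>f_{k-1}$.
Let $c_k$ be the least number such that $n-g_k>c_k$ implies $f_k>f_{k-1}$ for all sufficiently large real or complex point sets.
Lund proved that $c_k$ is finite and at least $k-O(1)$.
He conjectured that a construction based on the hypercube would give $c_k\ge2^{k-1}$ \cite[Section 7]{Lund}.
We reach this bound with a different construction.

\begin{theorem}\label{th:threshold}
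For each $k\ge3$, there are arbitrarily large real point sets with $n-g_k=2^{k-1}+1$ and $f_k<f_{k-1}$.
Hence $c_k>2^{k-1}$.
\end{theorem}

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation.
Section \ref{sec:reduction} reduces Theorem \ref{th:main} to a statement about three-dimensional sets.
Section \ref{sec:energy} bounds the energy in terms of counts of points, lines and planes.
Section \ref{sec:plane} recalls Langer's inequality.
Sections \ref{sec:degenerate} and \ref{sec:discharging} complete the proof of Theorem \ref{th:main}.
Section \ref{sec:constructions} proves Theorem \ref{th:threshold}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Context and notation}

Extending scalars and adding a hyperplane at infinity do not change the lattice of spanned flats, so we work in complex projective space.
The letters $L$, $F$ and $H$ always denote lines, planes and solids spanned by $P$, and $p$ denotes a point of $P$.
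For a flat $\Gamma$, we write $|\Gamma|$ for $|\Gamma\cap P|$.
A line is \emph{long} if $|L|\ge3$.
We also use the following notation.

\begin{center}
\begin{tabular}{ll}
$d_L$ & the number of spanned planes containing $L$,\\
$w_F$ & the number of spanned lines in $F$,\\
$\rho_F$ & $w_F-|F|+1$,\\
$j(p,F)$ & the number of spanned lines in $F$ through $p$.
\end{tabular}
\end{center}

The theorem of de Bruijn and Erd\H{o}s \cite{dBE} states that $\rho_F\ge1$.
If $y$ is a function on the spanned lines, then $y(F)=\sum_{L\subset F}y_L$, and $y(P)$ is the sum over all spanned lines.
We use the same convention for functions on points.

\subsection{Projection}

Suppose that $P$ spans $\mathbb{P}^3$, and let $\pi_p$ be the planar set obtained by projecting $P\setminus\{p\}$ from $p$.
The points of $\pi_p$ correspond to the spanned lines through $p$.
The lines spanned by $\pi_p$ correspond to the spanned planes through $p$, and the line corresponding to $F$ has $j(p,F)$ points.

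\section{Reduction to three dimensions}\label{sec:reduction}

For a real function $y$ on the spanned lines, and for $L\subset F$, set
\begin{equation}\label{eq:x}
z_F=\frac{y(F)-1}{w_F},\qquad x_{LF}=y_L-z_F.
\end{equation}
Then $\sum_{L\subset F}x_{LF}=1$ for each $F$.
Adding a constant to $y$ adds the same constant to $z$ and leaves $x$ unchanged.
The \emph{energy} of a solid $H$ is
\[E_H(y)=\sum_{L\subset H}\ \sum_{(F,F')}x_{LF}\,x_{LF'},\]
where the inner sum runs over ordered pairs of distinct planes in $H$ that contain $L$.
It depends only on $P\cap H$ and on the values of $y$ on lines in $H$.

\begin{theorem}\label{th:local}
For every solid $H$ and every $y$, we have $E_H(y)\ge4/3$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}, assuming Theorem \ref{th:local}]
Consider the linear system
\[\sum_{F\supset L}(y_L-z_F)=\frac{f_2}{f_1}\quad\text{for all }L,\qquad
\sum_{L\subset F}(z_F-y_L)=-1\quad\text{for all }F.\]
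Its matrix is the Laplacian of the incidence graph of the lines and planes.
This graph is connected: two lines that share a point of $P$ lie in a common plane, and any two lines share points of $P$ with a common line.
The right sides sum to zero, so the system has a real solution, and this solution satisfies (\ref{eq:x}).

Two distinct planes through a line span exactly one solid.
Therefore
\begin{equation}\label{eq:global}
\frac{f_2^2}{f_1}=\sum_L\Bigl(\sum_{F\supset L}x_{LF}\Bigr)^2
=\sum_HE_H(y)+\sum_F\sum_{L\subset F}x_{LF}^2
\ge\frac43f_3+\sum_F\frac1{w_F}.
\end{equation}
The solids through $F$ partition the at most $n-3$ points outside $F$, so
\[\sum_F\frac1{w_F}\ge\frac1{n-3}\sum_HT_H,\qquad\text{where }T_H=\sum_{F\subset H}\frac{|H|-|F|}{w_F}.\]
If $|H|=4$, then $T_H=4/3$.
Suppose that $|H|\ge5$ and that $H$ contains $h$ spanned planes.
Each line in a plane $F\subset H$ lies in another plane of $H$, and different lines give different planes, so $w_F\le h-1$.
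At most two planes have $|H|-|F|=1$.
Indeed, three such planes would each omit a point that lies on the other two, so they would meet in a single point, which would force $|H|\le4$.
Thus $T_H\ge(2h-2)/(h-1)=2$.

It follows that $f_2^2/f_1\ge\frac43\bigl(1+\frac1{n-3}\bigr)f_3$, with strict inequality if some solid has five or more points.
If no solid does, then $f_k=\binom n{k+1}$ for $k\le3$, and equality holds.
\end{proof}

From here to the end of Section \ref{sec:discharging}, we replace $P$ by $P\cap H$.
Thus $P$ is a set of $n$ points spanning $\mathbb{P}^3$, all notation refers to this set, and $E=E_H(y)$.

\section{Lower bounds on the energy}\label{sec:energy}

The first lemma is the rank four case of an inequality of Dong, Liu and Mao \cite[Theorem 1.4]{DLM}, who derived it from the Hodge--Riemann relations.
This case has a short direct proof, which we include.

\begin{lemma}\label{lem:hodge}
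For every real function $a$ on the spanned lines,
\[\sum_F\frac{a(F)^2}{|F|-1}\le\frac{a(P)^2}{n-1}+\sum_L\frac{(d_L-1)a_L^2}{|L|-1}.\]
\end{lemma}

\begin{proof}
Let $D(a)$ be the right side minus the left side.
For a function $\eta$ on $P$, put $b_L=(|L|-1)\eta(L)$.
Then $b(F)=(|F|-1)\eta(F)$ and $b(P)=(n-1)\eta(P)$.
Since
\[\sum_{F\supset L}\eta(F)=\eta(P)+(d_L-1)\eta(L),\]
the vector $b$ is in the kernel of the bilinear form associated with $D$.
Hence $D(a+b)=D(a)$.

The linear map $\eta\mapsto\bigl(\sum_{L\ni p}b_L/|L|\bigr)_p$ is symmetric, with quadratic form $\sum_L(1-1/|L|)\eta(L)^2$.
Every point is on at least two lines, so $\sum_L\eta(L)^2\ge\eta(P)^2+\sum_p\eta_p^2$, and the map is invertible.
After adding a suitable $b$ to $a$, we may therefore assume that $\sum_{L\ni p}a_L/|L|=0$ for every $p$.

Put $a_{pF}=\sum_{L:\,p\in L\subset F}a_L/|L|$, so that $\sum_{p\in F}a_{pF}=a(F)$.
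Two lines through $p$ lie in exactly one plane, so $\sum_{F\ni p}a_{pF}^2=\sum_{L\ni p}(d_L-1)a_L^2/|L|^2$.
Summing over $p$ and applying Cauchy--Schwarz in each plane gives
\begin{equation}\label{eq:h1}
\sum_F\frac{a(F)^2}{|F|}\le\sum_L\frac{(d_L-1)a_L^2}{|L|}.
\end{equation}
Next, $\sum_{L\subset F}|L|(|L|-1)=|F|(|F|-1)$ and $\sum_{F\supset L}(n-|F|)=(d_L-1)(n-|L|)$.
Another application of Cauchy--Schwarz in each plane gives
\begin{equation}\label{eq:h2}
\sum_F\frac{(n-|F|)\,a(F)^2}{|F|(|F|-1)}\le\sum_L\frac{(n-|L|)(d_L-1)a_L^2}{|L|(|L|-1)}.
\end{equation}
Add $n$ times (\ref{eq:h1}) to (\ref{eq:h2}).
As $\frac nv+\frac{n-v}{v(v-1)}=\frac{n-1}{v-1}$, we get $D(a)\ge0$.
\end{proof}

We now rewrite the energy.
Let $u_L=\sum_{F\supset L}x_{LF}$.
Then $\sum_Lu_L=f_2$ and $E=\sum u_L^2-\sum x_{LF}^2$.
Moreover, $\sum u_Ly_L=\sum x_{LF}(x_{LF}+z_F)=\sum x_{LF}^2+\sum z_F$.
Hence
\begin{align}
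E&=\sum_L(u_L-y_L)^2+\sum_L\Bigl(\sum_{F\supset L}(y_L-z_F)^2-y_L^2\Bigr)+2\sum_Fz_F\label{eq:E1}\\
&=\sum_L(u_L-y_L)^2+\sum_L(d_L-1)y_L^2-\sum_F\frac{(y(F)-1)^2}{w_F},\label{eq:E2}
\end{align}
where the second line uses (\ref{eq:x}).

\begin{lemma}\label{lem:credit}
Let $t>0$.
Choose a real number $\delta_L$ for each long line, and put $\varepsilon_L=\delta_L^2/(|L|-2)$.
For the other lines, put $\delta_L=\varepsilon_L=0$.
Define
\[\cred(F)=2t-\frac{(t-\delta(F))^2}{\rho_F}-\varepsilon(F),\qquad
\cost(L)=1+2\delta_L-\varepsilon_L.\]
Then
\[t^2E\ \ge\ \sum_F\cred(F)-\sum_L\cost(L)+n-1.\]
\end{lemma}

\begin{proof}
Put $a_L=ty_L-\delta_L$.
By adding a constant to $y$, arrange that $a(P)=-(n-1)$.
Cauchy--Schwarz gives
\[\frac{a_L^2}{|L|-1}\le t^2y_L^2+\varepsilon_L,\qquad
\frac{t^2(y(F)-1)^2}{w_F}\le\frac{a(F)^2}{|F|-1}+\frac{(t-\delta(F))^2}{\rho_F}.\]
Since $\xi^2\ge2\xi-1$ for all real $\xi$, we also have
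\[t^2\sum_L(u_L-y_L)^2\ge2tf_2-2ty(P)-f_1=2tf_2-2\delta(P)+2(n-1)-f_1.\]
Substitute these three bounds into (\ref{eq:E2}).
By Lemma \ref{lem:hodge}, the terms involving $a$ contribute at least $-(n-1)$.
Thus
\[t^2E\ge2tf_2-2\delta(P)-f_1+n-1-\sum_F\frac{(t-\delta(F))^2}{\rho_F}-\sum_L(d_L-1)\varepsilon_L.\]
This is the claim, because $\sum_Ld_L\varepsilon_L=\sum_F\varepsilon(F)$.
\end{proof}

\section{Known results in the plane}\label{sec:plane}

Call a set of $N$ points in the complex projective plane \emph{balanced} if no line contains more than $2N/3$ of them.
Let $t_j$ be the number of lines containing exactly $j\ge2$ of the points, and let $I=\sum_jjt_j$.
The following is the dual form of \cite[Proposition 11.3.1]{Langer}.

\begin{theorem}[Langer]
Every balanced set of $N\ge3$ points has $I\ge N(N+3)/3$.
\end{theorem}

Since $\sum_jj(j-1)t_j=N(N-1)$, a balanced set satisfies, whenever $\alpha\ge\beta$,
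\begin{equation}\label{eq:langer}
\sum_j(\alpha j-\beta j^2)t_j=(\alpha-\beta)I-\beta N(N-1)\ge\alpha N+\frac{\alpha-4\beta}3N^2.
\end{equation}

The quadratic that we use most is
\[\chi(j)=\frac{j(173-37j)}{600}.\]
Its values at $j=2,3,4,5$ are $0.33$, $0.31$, $1/6$ and $-0.1$.
We have
\[\sum_j\chi(j)t_j-\frac N2+1=\frac{136I-37N^2-263N+600}{600}.\]
Substituting $I\ge\lceil N(N+3)/3\rceil$ shows that, for a balanced set,
\begin{equation}\label{eq:table}
\sum_j\chi(j)t_j-\frac N2+1\ge\Lambda(N),
\end{equation}
where $\Lambda$ is given by the following table.
\[\begin{array}{c|ccccccc}
N&4&5&6&7&8&9&\ge10\\\hline
\Lambda(N)&0.526&0.44&0.23&0.35&0.346&0.22&0.35
\end{array}\]
For $N=6$, the equation $I=18$ and the count of pairs give $3t_3+8t_4=12$.
So a balanced set of six points has $t_3=4$, or else $I\ge19$ and the left side of (\ref{eq:table}) exceeds $0.45$.

\section{Sets covered by a plane and a line}\label{sec:degenerate}

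\begin{lemma}\label{lem:twolines}
If $P$ is covered by two lines, then $E\ge4/3$.
\end{lemma}

\begin{proof}
Drop the first sum in (\ref{eq:E1}), and bound each term of the second by its minimum as a function of $y_L$.
This gives
\[E\ge2\sum_Fz_F-\sum_Lq_L,\qquad
q_L=\frac{\bigl(\sum_{F\supset L}z_F\bigr)^2}{d_L-1}-\sum_{F\supset L}z_F^2.\]
The two covering lines $A$ and $B$ are skew, and each spanned plane contains exactly one of them.
Let $U$ and $V$ be the sums of $z_F$ over the planes through $A$ and through $B$.
By adding a constant to $y$, arrange that $U+V=4/3$.

Each other spanned line lies in exactly two planes $F\supset A$ and $F'\supset B$, so it has $q_L=2z_Fz_{F'}$.
Each such pair of planes occurs once.
By Cauchy--Schwarz, $q_A\le U^2/(d_A(d_A-1))\le U^2/2$, and likewise $q_B\le V^2/2$.
Hence
\[\sum_Lq_L\le2UV+\tfrac12(U^2+V^2)\le\tfrac34(U+V)^2=\tfrac43,\]
and $E\ge\frac83-\frac43$.
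\end{proof}

The next lemma adapts the usual linear algebra proof of Fisher's inequality.

\begin{lemma}\label{lem:missing}
Let $S$ be a finite noncollinear set in the complex projective plane, and let $o$ be a point outside $S$.
Then $S$ spans at least $|S|-1$ lines that miss $o$.
\end{lemma}

\begin{proof}
The lines through $o$ partition $S$ into classes $S_1,S_2,\dots$, and we take $S_1$ to have the largest size, $k$.
Let $r_p\ge1$ be the number of lines spanned by $S$ that contain $p$ and miss $o$.
For $p\notin S_1$ we have $r_p\ge k$.
Suppose that $\eta:S\to\mathbb{R}$ sums to zero on $S_1$ and on each spanned line that misses $o$.
It is enough to show that $\eta=0$.

Adding the squares of the sums on these lines gives
\[0=\eta(S)^2+\sum_i\Bigl(\sum_{p\in S_i}r_p\eta_p^2-\eta(S_i)^2\Bigr).\]
Each term is nonnegative, by assumption for $i=1$ and by Cauchy--Schwarz for $i>1$.
Thus $\eta(S)=0$, and $\eta$ vanishes on $S_1$.
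On any class $S_i$ where $\eta$ is not identically zero, $\eta$ is constant and $r_p=|S_i|=k$.

If $\eta\ne0$, there must be two such classes, say $S_2$ and $S_3$.
Since $S$ is not collinear, $k\ge2$.
Each $p\in S_2$ has $r_p=k$, so every line joining $S_1$ to $S_2$ meets $S_3$.
Choose affine coordinates in which the classes lie on vertical lines, and let $Y_i$ be the set of ordinates of $S_i$.
Then $\alpha Y_1+\beta Y_2\subseteq Y_3$ for some nonzero $\alpha,\beta$.
But the sum of two $k$-element subsets of $\mathbb{C}$ has at least $2k-1>k$ elements, a contradiction.
\end{proof}

\begin{lemma}\label{lem:planeline}
If $P$ is covered by a plane and a line, then $E\ge4/3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:twolines}, we may assume that two lines do not cover $P$.
Lemma \ref{lem:credit}, with $t=1$ and $\delta=0$, gives
\begin{equation}\label{eq:basic}
E\ge\Delta+\sum_F(1-1/\rho_F),\qquad\text{where }\Delta=f_2-f_1+n-1.
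\end{equation}
Choose a spanned line $A$ such that $S=P\setminus A$ spans a plane $\Pi$, and let $o=A\cap\Pi$.
Let $s=|S|$, and let $a\ge1$ be the number of points of $P$ on $A\setminus\{o\}$.
Suppose that $u\ge2$ lines through $o$ meet $S$, and that $u'$ of them contain two or more points of $S$.
Let $\lambda$ be the number of lines spanned by $S$ that miss $o$.
Then $f_2=1+u+a\lambda$, and $\lambda\ge s-1$ by Lemma \ref{lem:missing}.

If $o\notin P$, then $a\ge2$, $n=s+a$ and $f_1=1+as+\lambda+u'$.
Hence
\[\Delta=u-u'+(a-1)(\lambda-s+1)\ge u-u'.\]
A plane through $A$ with $i\ge2$ points of $S$ has $\rho_F=(a-1)(i-1)+2\ge3$.
There are $u'$ such planes, so (\ref{eq:basic}) gives $E\ge u-u'+\frac23u'\ge\frac43$.

If $o\in P$, then $n=s+a+1$ and $f_1=1+as+\lambda+u$.
Hence
\[\Delta=1+(a-1)(\lambda-s+1)\ge1,\]
and it suffices to find one plane with $\rho_F\ge2$.
If $u\ge3$, then $\rho_\Pi=\lambda+u-s\ge2$.
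If $u=2$, then $P$ lies on three lines through $o$.
At least two of them are long, since two lines do not cover $P$.
If these two have $i$ and $i'$ points, then their plane has $\rho_F=(i-2)(i'-2)+1\ge2$.
\end{proof}

\section{Proof of Theorem \ref{th:local}}\label{sec:discharging}

We may now assume that $P$ is not covered by a plane and a line.
We apply Lemma \ref{lem:credit} with
\[t=\frac{11}{10},\qquad
\delta_L=\begin{cases}1/6&\text{if }|L|=3,\\7/25&\text{if }|L|=4,\\1/3&\text{if }|L|\ge5.\end{cases}\]
In these three cases, $\varepsilon_L=1/36$, $\varepsilon_L=0.0392$ and $\varepsilon_L\le1/27$, respectively.
In particular, $\varepsilon_L\le\delta_L/6$ for every line.
Also,
\begin{equation}\label{eq:cost}
\frac{\cost(L)}{|L|}\le\frac12-0.058\min(|L|-2,\,3).
\end{equation}
Indeed, the costs for $|L|=2,3,4,5$ are $1$, $47/36$, $1.5208$ and $44/27$, and no cost exceeds $5/3$.

We first divide the credit of each plane among its points.
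We then show that the points receive enough to pay for their lines.

\subsection{Dividing the credit of a plane}

Put $\kappa=121/150$ and $\psi(j)=\kappa-0.16j$.
Then $\psi(4)=\chi(4)$, and $\psi(j)\ge\chi(j)$ for every integer $j$.

\begin{lemma}\label{lem:shares}
For each plane $F$ there are real numbers $s(p,F)$, for $p\in F$, whose sum is at most $\cred(F)$, and which have the following properties, where $j=j(p,F)$.
\begin{enumerate}
\item $s(p,F)\ge\chi(j)$.
\item If $j\ge5$, then $s(p,F)\ge1.55-0.33j$. If in addition the points of $F$ other than $p$ are not collinear, then $s(p,F)\ge\psi(j)$.
\item If $|F|\ge4$ and $F$ contains no long line, then $s(p,F)\ge\chi(j)+0.1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=|F|$, $\rho=\rho_F$ and $D=\delta(F)$.
Let $m$ be the largest number of collinear points in $F$.

Suppose first that $m=v-1$, so that $\rho=1$.
For $m=2$, the credit is $0.99$, and each point gets $0.33$.
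For $m=3$, $m=4$ and $m\ge5$, the credit is at least $1.301$, $1.488$ and $1.55$, respectively.
Give $0.33$ to each point of the long line, and the remainder to the other point, which has $j=m$.
Since $1.55-0.33m\ge\chi(m)$ for $m\ge5$, the required properties hold.

Suppose next that $m=2$ and $v\ge4$.
Then $\rho\ge3$, and the credit exceeds $1.79$.
Every point has $j=v-1$, and the shares $1.79/v$ have all three properties.

In the remaining cases $3\le m\le v-2$.
Set $s(p,F)=\chi(j)$ for $j\le3$, and $s(p,F)=\psi(j)$ for $j\ge4$.
Properties 1 and 2 hold, and we must show that the sum $\sigma$ of these shares is at most $\cred(F)$.
If some point has $j=2$, then the points of $F$ lie on two long lines through it, and all other points have $j\ge3$.
Writing $I=\sum_{p\in F}j(p,F)=\sum_{L\subset F}|L|$, we therefore have
\begin{equation}\label{eq:sigma}
\sigma\le0.31v+0.02\qquad\text{and}\qquad\sigma\le\kappa v-0.16I.
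\end{equation}

\medskip\noindent\textbf{Case 1: $P\cap F$ is not balanced.}
Let $r=v-m\ge2$, so that $m\ge2r+1$, and put $Q=\binom r2$.
Consider the lines that join one of the $m$ collinear points to one of the other $r$ points.
If they contain $i_1,i_2,\dots$ of those $r$ points, then $\sum i_\nu=rm$ and $\sum(i_\nu-1)\le Q$.
So there are at least $rm-Q$ of them, and
\[I\ge m+2rm-Q,\qquad\rho\ge(r-1)(m-1)+1-Q\ge3Q+1.\]
Each line $L$ other than the longest contains at least $\binom{|L|-1}2\ge6\delta_L$ pairs of the $r$ points.
Hence $1/3\le D\le1/3+Q/6$, and
\[\cred(F)\ge2.2-\frac{(23/30)^2+(Q/6)^2}{3Q+1}-\frac1{18}-\frac Q{36}\ge1.99-\frac Q{27}.\]
If $r=2$, then the two points off the longest line have $j\ge m$.
Thus $\sigma\le0.31m+0.02+2\psi(m)<1.64$, which suffices.
If $r\ge3$, then (\ref{eq:sigma}) and $m\ge2r+1$ give
\[\sigma\le\kappa(m+r)-0.16(m+2rm-Q)\le-0.56r^2+1.7r+0.65<1.99-\frac Q{27}.\]

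\medskip\noindent\textbf{Case 2: $P\cap F$ is balanced and $D\ge1.1$.}
For a line $L$ with $i$ points, checking $i=2,3,4$ and $i\ge5$ shows that
\begin{align*}
1/3-\delta_L&\ge0.18\,i-0.0417\,i^2,\\
0.16\,i-\delta_L/3-\varepsilon_L&\ge0.149\,i-0.0056\,i^2.
\end{align*}
Sum each of these over the lines of $F$, and apply (\ref{eq:langer}).
We obtain
\begin{align*}
w_F/3-D&\ge0.18v+0.0044v^2\ge v/3-43/30,\\
0.16I-D/3-\varepsilon(F)&\ge0.149v+0.0422v^2\ge\kappa v-77/30.
\end{align*}
In each row, the last inequality holds for all $v$, because the difference is a quadratic with negative discriminant.
The first row says that $D-1.1\le\rho/3$.
Using this and then the second row, we get
\[\cred(F)\ge2.2-\frac{D-1.1}3-\varepsilon(F)\ge\kappa v-0.16I\ge\sigma.\]

\medskip\noindent\textbf{Case 3: $P\cap F$ is balanced and $D<1.1$.}
Here $v\ge5$.
By (\ref{eq:table}) we have $0.33w_F\ge v/2-0.78$.
Hence $\rho\ge2$, and $\rho\ge3$ if $v\ge7$.
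We use the bound
\[\cred(F)\ge2.2-R,\qquad\text{where }R=\frac{(1.1-D)^2}\rho+\frac D6.\]
For fixed $\rho$, convexity in $D$ gives $R\le\max(1.21/\rho,\,1.1/6)$.

If $v=5$, then $\cred(F)\ge1.595$, while $\sigma\le1.57$.
If $v\ge8$, then $\cred(F)\ge1.79$, while $\sigma\le\kappa v-0.16v(v+3)/3\le1.76$.

Finally, let $v$ be $6$ or $7$.
Then $\sigma\le1.88$ by (\ref{eq:sigma}), using $I\ge24$ when $v=7$.
No line has more than four points, so $\rho=\binom{v-1}2-2t_3-5t_4\ge10-18D$.
Therefore
\[R\le\frac{(1.1-D)^2}{\max(2,\,10-18D)}+\frac D6.\]
The right side is convex on $[0,4/9]$ and on $[4/9,1.1]$, and it is less than $0.29$ at $0$, $4/9$ and $1.1$.
Thus $\cred(F)>1.91>\sigma$.
\end{proof}

\subsection{The balance at a point}

Define
\[b_p=1+\sum_{F\ni p}s(p,F)-\sum_{L\ni p}\frac{\cost(L)}{|L|}.\]
Lemmas \ref{lem:credit} and \ref{lem:shares} give $1.21E\ge\sum_pb_p-1$.
Since $1+\frac43\cdot1.21=\frac{196}{75}$, the following lemma completes the proof of Theorem \ref{th:local}.

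\begin{lemma}
If $P$ is not covered by a plane and a line, then $\sum_pb_p\ge196/75$.
\end{lemma}

\begin{proof}
Fix $p$, and let $N=|\pi_p|\le n-1$.
The sum of $|L|-2$ over the lines through $p$ is $n-1-N$.
So (\ref{eq:cost}) gives
\begin{equation}\label{eq:balance}
b_p\ge\sum_{F\ni p}s(p,F)-\frac N2+1+0.058\min(n-1-N,\,3).
\end{equation}
Let $J$ be the largest number of collinear points in $\pi_p$, let $F_0$ be a corresponding plane, and put $r=N-J$.
The hypothesis on $P$ gives $r\ge2$, and hence $N\ge4$.
We first show that $b_p\ge196/(75n)$ unless $(n,N)=(10,9)$.

Suppose that $\pi_p$ is not balanced.
Then $J\ge2r+1$ and $n\ge8$.
Consider a line of $\pi_p$ other than the longest, containing $i$ of the $r$ remaining points.
If it also contains one of the $J$ collinear points, its share is at least
\[\chi(i+1)\ge0.33i-0.175i(i-1).\]
(The difference of the two sides is convex and vanishes at $i=1,2$.)
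Otherwise, its share is at least $\chi(i)\ge-0.175i(i-1)$.
The sum of $i$ over the lines of the first kind is $rJ$, and the sum of $i(i-1)$ over both kinds is $r(r-1)$.
Hence
\[b_p\ge s(p,F_0)+0.33rJ-0.175r(r-1)-\frac{J+r}2+1.\]
If $r\ge3$, we use $s(p,F_0)\ge1.55-0.33J$ and $J\ge2r+1$ to get
\[b_p\ge0.485r^2-1.655r+1.72>1.\]
If $r=2$, then the points of $F_0$ other than $p$ are not collinear.
Otherwise $P$ would be covered by their line and by the plane of the two remaining lines through $p$.
Thus $s(p,F_0)\ge\psi(J)$, and $b_p\ge\kappa-0.35$.
In both cases $b_p>0.45>196/(75n)$.

Suppose now that $\pi_p$ is balanced.
By (\ref{eq:table}) and (\ref{eq:balance}),
\begin{equation}\label{eq:balanced}
b_p\ge\Lambda(N)+0.058\min(n-1-N,\,3).
\end{equation}
The table shows that this is at least $196/(75n)$, except when $(n,N)$ is $(7,6)$, $(8,6)$ or $(10,9)$.

Let $N=6$ and $n\in\{7,8\}$.
By the observation after the table, either $b_p>0.45$, which suffices, or $\pi_p$ has four three-point lines.
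In the latter case, each point of $\pi_p$ is on exactly two of these lines, and any two of them share a point of $\pi_p$.
If $n=7$, no long line contains $p$, and all four corresponding planes have four points.
If $n=8$, one long line contains $p$, and the two corresponding planes that do not contain it have four points.

At most one of these four-point planes contains a long line.
Indeed, two such lines would avoid $p$ and share a point, so their five points would be coplanar.
The rest of $P$ would lie on the sixth line through $p$, contrary to the hypothesis.
So property 3 of Lemma \ref{lem:shares} improves (\ref{eq:balanced}) by $0.3$ when $n=7$, and by $0.1$ when $n=8$.
This gives $b_p\ge0.53$ and $b_p\ge0.388$, respectively, which is enough.

It remains to treat $n=10$.
The bounds above give $b_p\ge0.22$ for every point, and $b_p\ge0.4$ for every point with $N\le8$.
If there is a long line, then at least three points have $N\le8$, and
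\[\sum_pb_p\ge3\cdot0.4+7\cdot0.22=2.74>196/75.\]
Suppose that there is no long line.
If $p$ is on a plane with at least four points, then property 3 gives $b_p\ge0.32$.
Otherwise $p$ is on $36$ three-point planes, and $b_p>8$.
Thus $\sum_pb_p\ge3.2$.
\end{proof}

\section{Constructions}\label{sec:constructions}

Prisms over regular polygons are standard examples of sets in $\mathbb{R}^3$ with few three-point planes.
We use their higher-dimensional analogues, together with the device from \cite[Section 7]{Lund} of adding a line with many points.

\begin{proof}[Proof of Theorem \ref{th:threshold}]
Put $r=k-1\ge2$, $m=2^r+1$ and $h=(m+1)/2$.
Let $Z$ be the vertex set of a regular $m$-gon, let $V$ be a set of $r$ affinely independent points in $\mathbb{R}^{r-1}$, and let $S=Z\times V\subset\mathbb{R}^{r+1}$.
Thus $S$ consists of $r$ polygons in parallel planes.
The chords of $Z$ have $m$ directions, and in each of these directions exactly $h$ lines meet $Z$.
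One of these $h$ lines contains a single vertex, and the others contain two.

Exactly $r$ spanned hyperplanes are parallel to the polygons.
Any other spanned hyperplane cuts the planes of the polygons in $r$ parallel lines.
Each of these lines contains a vertex, and at least one contains two.
Hence
\[f_r(S)\le r+m(h^r-1).\]
Choosing one vertex from each polygon gives $m^r$ distinct $(r-1)$-flats.
We get further ones by omitting a polygon and choosing parallel lines in the others, as above.
Hence
\[f_{r-1}(S)\ge m^r+rm(h^{r-1}-1).\]
By Bernoulli's inequality, $(m/h)^{r-1}=(2-1/h)^{r-1}\ge h-1-(r-1)/2$.
Therefore
\begin{align*}
f_{r-1}(S)-f_r(S)&\ge mh^{r-1}\bigl((m/h)^{r-1}+r-h\bigr)-(r-1)m-r\\
&\ge m(r-1)\bigl(h^{r-1}/2-1\bigr)-r\ >\ 0.
\end{align*}

The direction space of a flat of dimension $i\ge1$ meets $\mathbb{R}^2\times\{0\}$ in dimension $0$, $1$ or $2$.
Accordingly, the flat contains at most $i+1$, $2i$ or $(i-1)m$ points of $S$.
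It follows that $g_r(S)\le(r-1)m$, and a hyperplane through $r-1$ of the polygons attains this bound.
Thus $|S|-g_r(S)=m$.

In $\mathbb{R}^{r+3}$, take a line $\ell$ that is projectively disjoint from the span of $S$.
Let $P$ consist of $S$ and $M$ points of $\ell$.
Then $f_i(P)=Mf_{i-1}(S)+O(1)$ as $M\to\infty$, so $f_k(P)<f_{k-1}(P)$ for large $M$.

For large $M$, a family of flats that attains $g_k(P)$ includes a flat $\Gamma\supseteq\ell$.
This flat meets the span of $S$ in dimension at most $\dim\Gamma-2$, so the family covers at most $g_r(S)$ points of $S$.
Conversely, $\ell$ together with an optimal family for $S$ covers $M+g_r(S)$ points.
Hence $|P|-g_k(P)=m=2^{k-1}+1$.
\end{proof}

\end{document}
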